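\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{An elementary approach to duality and time-reversal\\
for L\'evy processes in a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the duality relation of Bertoin and Savov for L\'evy
processes killed outside a half-line, and of the accompanying time-reversal
identity. The first comes from splitting Lebesgue measure according to whether
the running supremum passes through a level or jumps over it. The second comes
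from comparing two occupation measures. We use neither the theorems of Kesten
and Neveu on subordinators, nor the renewal theorem, nor Nagasawa's theorem,
and we need no moment assumption.
\end{abstract}

\section{Introduction}

Williams \cite{DW} discovered that a Brownian motion started at $x>0$, when
read backwards from the instant at which it reaches the origin, is a
three-dimensional Bessel process run until its last visit to $x$. Two analytic
facts lie behind this. The two semigroups are dual with respect to the measure
$x\,\dd x$, and this measure is proportional to the potential of the Bessel
process issued from $0$. Nagasawa's theory \cite{Na} converts such a pair of
facts into an identity between paths.

The case of L\'evy processes without positive jumps is Theorem VII.18 in
\cite{Be}, and related identities in the presence of jumps of both signs are due
to Chaumont \cite{Ch} and Duquesne \cite{Du}. Bertoin and Savov \cite{BS} found
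the general form of the two analytic facts. The Bessel process is replaced by
the L\'evy process conditioned to stay positive, the duality measure is
$U_-(x)\dd x$ with $U_-$ the descending renewal function, and the conditioned
process has to be started from an explicit measure $m$. This is their Theorem~1.
Their Theorem~2 is the corresponding identity between paths, which concerns a
L\'evy process indexed by the whole real line. Two-sided processes of this kind
have since been studied through Kuznetsov measures in \cite{DDK,BDS}.

The proof of the duality relation in \cite{BS} rests on the probability of
crossing a given level continuously, which is supplied by Kesten's theorem when
the ladder height has no drift and by Neveu's theorem otherwise (Theorems III.4
and III.5 in \cite{Be}). The proof of the time-reversal identity requires in
addition Vigon's {\it \'equation amicale invers\'ee} \cite{Vi}, the quintuple
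law \cite{DK}, the renewal theorem, the verification of Nagasawa's hypotheses,
and a passage to the limit along high levels.

Our purpose is to prove both theorems without any of these results. For the
first, we note that an identity between measures only involves an integral over
levels. After integration, continuous crossings are accounted for path by path,
by the change of variables formula for an increasing function. For the second,
we check that the two processes to be compared have the same occupation measure.
Duality then shows that their finite-dimensional distributions agree after
integration in time, and it only remains to differentiate. Apart from the facts
that are needed to define the objects in the statements, we use only the reversal
of increments at a fixed time and the compensation formula.

Several ingredients are borrowed. Our two applications of the compensation
formula are essentially those of \cite{BS}, and the first half of Theorem
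\ref{T1} was already noted in \cite{Ch}. Splitting Lebesgue measure along the
range of a subordinator is a classical device, see \cite{BeSF}. The law of the
infimum in Lemma \ref{L2}(ii) is known from \cite{Ch,CD}, and the unnormalized
overshoot measure appears in \cite{DT}. The idea that the reversal of a transient
Markov process can be read from its occupation measure goes back to Hunt
\cite{Hu} and Nagasawa \cite{Na}; here it takes the form of a single computation.

The plan is as follows. Section 2 sets up the notation, proves the duality
relation, computes the occupation measures and deduces the time-reversal
identity. In Section 3 we observe that two of the inputs of \cite{BS} now come
out as consequences. We do not revisit the limit theorems which form the last
section of \cite{BS}.

\section{Duality and time-reversal by occupation measures}

\subsection{Notation and background}

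Let $\xi$ be the coordinate process on the space of real c\`adl\`ag paths, and
$P$ the law of a L\'evy process started from $0$, with L\'evy measure $\Pi$. Put
$\overline\Pi(x)=\Pi((x,\infty))$, $\Delta_t=\xi_t-\xi_{t-}$ and
$S_t=\sup_{s\leq t}\xi_s$. {\bf We assume that $\xi$ is not a compound Poisson
process and does not tend to $-\infty$}, so that $S_t\to\infty$ a.s. The laws of
$x+\xi$ and $x-\xi$ under $P$ are denoted by $P_x$ and $\hat P_x$. For a measure
$\lambda$, finite or not, we set $P_\lambda=\int\lambda(\dd x)P_x$ and write
$E_\lambda$ for the corresponding integral. With $T=\inf\{t\geq0:\xi_t\leq0\}$,
define for $x>0$
$$p_t(x,\dd y)=P_x(\xi_t\in\dd y,\,t<T)\,,\qquad
U(x,\dd y)=\int_0^\infty p_t(x,\dd y)\,\dd t\,,$$
and define $\hat p_t$ and $\hat U$ in the same way from $\hat P_x$.

Our two tools are the following. First, for fixed $t$, the processes
$(\xi_t-\xi_{(t-s)-})_{0\leq s\leq t}$ and $(\xi_s)_{0\leq s\leq t}$ have the
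same law under $P$ (Lemma II.2 in \cite{Be}). Second, the compensation formula
(Section O.5 in \cite{Be}) states that for nonnegative predictable $G$,
$$E\Big(\sum_{t>0:\,\Delta_t\neq0}G_t(\Delta_t)\Big)
=E\Big(\int_0^\infty\dd t\int\Pi(\dd u)\,G_t(u)\Big)\,.$$

We next recall the objects that appear in the statements; see Chapter VI of
\cite{Be}. The ladder height $H_+$ is the supremum $S$ time-changed by the inverse
local time at $0$ of $S-\xi$. It is a subordinator whose range has the same
closure as the range of $S$. We write $a_+$ for its drift and
$U_+(\dd x)=\int_0^\infty P(H_+(s)\in\dd x)\dd s$ for its renewal measure. The
renewal measure of the ladder height of $-\xi$ is denoted by $U_-$; it is finite
when $\xi$ tends to $\infty$. The function $U_-(x)=U_-([0,x])$ is positive on
$(0,\infty)$ and subadditive on $[0,\infty)$, and we let it vanish for $x<0$. As in
\cite{BS}, the local times are normalized so that Silverstein's formula
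(\cite{Si}, or Theorem VI.20 in \cite{Be}) holds with constant $1$: for $x>0$ and
measurable $f\geq0$,
\begin{equation}\label{sil}
Uf(x)=\int_{[0,x]}U_-(\dd v)\int_{[0,\infty)}U_+(\dd w)\,f(x-v+w)\,.
\end{equation}
The same formula with $U_+$ and $U_-$ exchanged gives $\hat U$.

One has $p_tU_-=U_-$ on $(0,\infty)$, see \cite{Si,CD}. The process conditioned to
stay positive is the corresponding Doob transform: for $x>0$ and an event
$\Lambda$ depending on the path up to time $t$,
$$P\up_x(\Lambda)=\frac1{U_-(x)}E_x\big(U_-(\xi_t);\,\Lambda,\,t<T\big)\,.$$
Its transition probabilities are $p\up_t(x,\dd y)=p_t(x,\dd y)U_-(y)/U_-(x)$.
When $a_+>0$, the point $0$ is regular for $(0,\infty)$, and the conditioned
process can also be started from $0$, see \cite{CD}. All we use about $P\up_0$ is
that under this law $\xi_0=0$, $\xi_t>0$ for $t>0$, and $\xi$ is Markovian with
transitions $p\up_t$. Terms carrying a factor $a_+$ are to be omitted when
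$a_+=0$. Finally, $U\up(x,\dd y)=\int_0^\infty P\up_x(\xi_t\in\dd y)\dd t$.

\subsection{The duality relation}

Consider the measure on $[0,\infty)$
$$m(\dd x)=\overline\Pi(x)U_-(x)\,\dd x+a_+\delta_0(\dd x)\,.$$
The following is Theorem 1 of \cite{BS}.

\begin{theorem}\label{T1}
{\rm (i)} For every $t\geq 0$, as measures on $(0,\infty)^2$,
$$p\up_t(x,\dd y)\,U_-(x)\,\dd x=\hat p_t(y,\dd x)\,U_-(y)\,\dd y\,.$$
{\rm (ii)} As measures on $(0,\infty)$,
$$U_-(x)\,\dd x=\int_{[0,\infty)}m(\dd y)\,U\up(y,\dd x)\,.$$
\end{theorem}

\proof (i) Put $I_t=\inf_{s\leq t}\xi_s$. Reversing the increments shows that
$(\xi_t,\xi_t-I_t)$ and $(\xi_t,S_t)$ have the same law. So for measurable
$f,g\geq0$, the substitution $z=y+\xi_t$ gives
\begin{equation}\label{hunt}
\int_0^\infty\dd y\,g(y)E\big(f(y+\xi_t);\,y+I_t>0\big)
=\int_0^\infty\dd z\,f(z)E\big(g(z-\xi_t);\,S_t<z\big)\,.
\end{equation}
For a given path, the two constraints mean that $y+\xi$ and $z-\xi$ stay in
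$(0,\infty)$ up to time $t$, except possibly for one value of $y$ and one of $z$.
Thus \eqref{hunt} is Hunt's identity $p_t(y,\dd z)\dd y=\hat p_t(z,\dd y)\dd z$,
and we multiply it by $U_-(z)$.

(ii) Let $f\geq0$ be continuous with compact support in $[0,\infty)$. The function
$H_+$ increases from $0$ to $\infty$, its continuous part is $s\mapsto a_+s$, and
it jumps over the same intervals as $S$. Hence, path by path,
\begin{equation}\label{split}
\int_0^\infty f(z)\,\dd z
=a_+\int_0^\infty f(H_+(s))\,\dd s+\sum_{t>0}\int_{S_{t-}}^{S_t}f(z)\,\dd z\,.
\end{equation}
Now $S_{t-}<z<S_t$ if and only if $S_{t-}<z$ and $\Delta_t>z-\xi_{t-}$. By the
compensation formula and then \eqref{hunt}, the sum has expectation
$$\int_0^\infty\dd t\int_0^\infty\dd z\,f(z)
E\big(\overline\Pi(z-\xi_t);\,S_t<z\big)
=\int_0^\infty\dd y\,\overline\Pi(y)\,Uf(y)\,.$$
Taking expectations in \eqref{split} therefore yields
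\begin{equation}\label{key}
\dd x=a_+U_+(\dd x)+\int_0^\infty\dd y\,\overline\Pi(y)\,U(y,\dd x)\,.
\end{equation}
Multiply by $U_-(x)$. Since $U_-(x)U(y,\dd x)=U_-(y)U\up(y,\dd x)$, this is the
claim, provided that $U\up(0,\dd x)=U_-(x)U_+(\dd x)$ when $a_+>0$.

To check this, note that $\varphi(y)=\int U_+(\dd w)f(y+w)$ is bounded and
continuous on $[0,\infty)$. By \eqref{sil}, for $y>0$,
$$U\up(f/U_-)(y)=\frac1{U_-(y)}\int_{[0,y]}U_-(\dd v)\,\varphi(y-v)\,.$$
This is an average of $\varphi$ over $[0,y]$, so it is bounded and tends to
$\varphi(0)$ as $y\to0+$. The Markov property at time $\varepsilon$ then gives
$$U\up(f/U_-)(0)=\lim_{\varepsilon\to0+}
E\up_0\big(U\up(f/U_-)(\xi_\varepsilon)\big)=\varphi(0)=\int f\,\dd U_+\,,$$
as required. \QED

\noindent{\bf Remark.} The assumption that $\xi$ does not tend to $-\infty$ is
implicit in \cite{BS}, where $p\up_t$ is conservative, and (ii) fails without it.
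Indeed, in general the left-hand side of \eqref{split} is
$\int_0^{S_\infty}f(z)\dd z$, and the same proof gives (ii) with
$P(S_\infty>x)U_-(x)\dd x$ on the left. Part (i) holds in all cases.

\subsection{Occupation measures below a level}

We view $m$ as the first marginal of the measure on $[0,\infty)^2$
$$\varrho(\dd x,\dd y)=\one_{\{x,y>0\}}U_-(x)\,\dd x\,\Pi(x+\dd y)
+a_+\delta_0(\dd x)\delta_0(\dd y)\,.$$
By Fubini's theorem, the second marginal is
$$\nu(\dd y)=\gamma(y)\,\dd y+a_+\delta_0(\dd y)\,,\qquad\hbox{where }
\gamma(y)=\int_{[0,\infty)}U_-(\dd v)\,\overline\Pi(v+y)\,.$$

\begin{lemma}\label{L1}
The convolution $\nu*U_+$ is Lebesgue measure on $[0,\infty)$. The measure $\nu$
is locally finite, and its total mass is $E(H_+(1))\in(0,\infty]$.
\end{lemma}

\proof With $f$ and $\varphi$ as above, inserting \eqref{sil} into \eqref{key}
gives $\int_0^\infty f(x)\dd x=\int\varphi\,\dd\nu$, which is the first claim. If
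$\Phi$ is the Laplace exponent of $H_+$, then $U_+$ has Laplace transform
$1/\Phi(q)$. So $\nu$ has Laplace transform $\Phi(q)/q$, which is finite and tends
to $E(H_+(1))$ as $q\to0+$. \QED

From now on we fix $z>0$ and set, with the convention $\sup\varnothing=0$,
$$\tau=\inf\{t\geq0:\xi_t>z\}\,,\qquad\ell=\sup\{t\geq0:\xi_t<z\}\,,$$
$$V(x)=U_-(x)-U_-(x-z)\,.$$
In view of Theorem \ref{T1}(ii), the next lemma says that $V(x)\dd x$ is the
occupation measure both of $z-\xi$ before $\tau$ under $P_\nu$, and of $\xi$
before $\ell$ under $P\up_m$.

\begin{lemma}\label{L2}
{\rm (i)} The time $\tau$ coincides $P_\nu$-a.e.\ with the first entrance time in
$[z,\infty)$, and for measurable $f\geq0$,
$$E_\nu\Big(\int_0^\tau f(z-\xi_t)\,\dd t\Big)=\int_0^\infty f(x)V(x)\,\dd x\,.$$
{\rm (ii)} For every $x>0$, we have $P\up_x(\ell>0)=V(x)/U_-(x)$. Moreover
$\ell<\infty$ $P\up_m$-a.e., and $P\up_m(\ell>0)=\nu([0,z])<\infty$.
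\end{lemma}

\proof (i) A given path enters $[w,\infty)$ and $(w,\infty)$ at the same time for
all but countably many $w$, by monotonicity in $w$. So the first claim holds
$P_y$-a.s.\ for Lebesgue-almost every $y$. When $\nu$ has an atom at $0$, the point
$0$ is regular for $(0,\infty)$, and the claim holds $P_0$-a.s.\ by the strong
Markov property. It follows that $z-\xi$ killed at $\tau$ has transitions
$\hat p_t$. By the dual form of \eqref{sil} and Lemma \ref{L1},
$$\int_{[0,z)}\nu(\dd y)\,\hat Uf(z-y)
=\int_0^z\dd s\int_{[0,\infty)}U_-(\dd w)\,f(z-s+w)
=\int_0^\infty f(x)V(x)\,\dd x\,.$$

(ii) By subadditivity, $0\leq V\leq U_-(z)$. If $\xi$ oscillates then $T<\infty$
a.s., and if $\xi$ tends to $\infty$ then $U_-$ is bounded and $V$ vanishes at
infinity. In both cases, $p_tV(x)\to0$ as $t\to\infty$ by dominated convergence.

The formula for $P\up_x(\ell>0)$ is trivial for $x<z$. Let $0<b<z\leq x$, and let
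$T_b$ be the first entrance time in $(-\infty,b]$. Translating $p_tU_-=U_-$ by $b$
gives $E_x(U_-(\xi_t-b);\,t<T_b)=U_-(x-b)$, whence
$$U_-(x)P\up_x(t<T_b)-U_-(x-b)=E_x\big(U_-(\xi_t)-U_-(\xi_t-b);\,t<T_b\big)\,.$$
The right-hand side lies between $0$ and $p_tV(x)$. Letting $t\to\infty$ and then
$b\uparrow z$, we get $P\up_x(\ell=0)=U_-(x-z)/U_-(x)$, as claimed.

By the Markov property, $P\up_x(\ell>t)=p_tV(x)/U_-(x)\to0$. So $\ell$ is a.s.\
finite under $P\up_x$ for $x>0$, and then also under $P\up_0$ by the Markov
property at time $1$. Finally,
$P\up_m(\ell>0)=a_++\int_0^\infty\overline\Pi(x)V(x)\dd x
=a_++\int_0^z\gamma(y)\dd y$. \QED

\subsection{Reversal at a first passage time}

Let $\mathcal M$ be the measure on c\`adl\`ag paths indexed by $\R$ under which
$(-\xi_{0-},\xi_0)$ is distributed according to $\varrho$ and, given that this
pair equals $(x,y)$, the processes $(-\xi_{(-t)-})_{t\geq0}$ and
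$(\xi_t)_{t\geq0}$ are independent with laws $P\up_x$ and $P_y$. Since $\xi_t\leq0$
for $t<0$, the time $\tau$ is also the first passage time above $z$ of the
two-sided path. When $E(H_+(1))<\infty$, Lemma \ref{L1} shows that
$\rho=\varrho/E(H_+(1))$ and $\mathcal P=\mathcal M/E(H_+(1))$ are probability
measures; they are the ones so denoted in \cite{BS}. We write
$$R=(z-\xi_{(\tau-t)-})_{0\leq t<\tau}$$
for the reversed path, which is empty when $\tau=0$. Assertions (i)--(iii) below
form Theorem 2 of \cite{BS}.

\begin{theorem}\label{T2}
For every $z>0$ and all measurable $g\geq0$ and $F\geq0$,
\begin{equation}\label{rev}
\int g(z-\xi_{\tau-},\xi_\tau-z)F(R)\,\dd\mathcal M
=\int\varrho(\dd x,\dd y)\,g(x,y)\,E\up_x\big(F((\xi_t)_{0\leq t<\ell})\big)\,.
\end{equation}
In particular, if $E(H_+(1))<\infty$, then under $\mathcal P$:

\noindent{\rm (i)} the pair $(z-\xi_{\tau-},\xi_\tau-z)$ has the law $\rho$;

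\noindent{\rm (ii)} given $\xi_{\tau-}$, the path $(\xi_t)_{0\leq t<\tau}$ is
independent of $\xi_\tau$;

\noindent{\rm (iii)} given $\xi_{\tau-}=z-x$, the path $R$ is distributed as
$(\xi_t)_{0\leq t<\ell}$ under $P\up_x$.
\end{theorem}

\proof 1. {\it The reversed path.} Consider the right-continuous processes
$$Y_t=\xi_{(\ell-t)-}\quad(t<\ell)\quad\hbox{under }P\up_m\,,\qquad
Z_t=z-\xi_t\quad(t<\tau)\quad\hbox{under }P_\nu\,.$$
At their lifetimes they are sent to a cemetery point, where all functions vanish.
Fix $0\leq t_1<\cdots<t_n$ and continuous functions $f_1,\ldots,f_n\geq0$ with
compact support in $[0,\infty)$, and set
$$A(s)=E\up_m\Big(\prod_if_i(Y_{s+t_i})\Big)\,,\qquad
B(s)=E_\nu\Big(\prod_if_i(Z_{s+t_i})\Big)\,.$$
Then
\begin{align*}
\int_0^\infty A(s)\,\dd s
&=\int_0^\infty\dd r\,E\up_m\Big(\prod_if_i(\xi_{r+t_n-t_i});\,r+t_n<\ell\Big)\\
&=\int_0^\infty\dd x\,U_-(x)\,
E\up_x\Big(\prod_if_i(\xi_{t_n-t_i})\,\frac{V(\xi_{t_n})}{U_-(\xi_{t_n})}\Big)\\
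&=\int_0^\infty\dd y\,V(y)\,\hat E_y\Big(\prod_if_i(\xi_{t_i});\,t_n<T\Big)\\
&=\int_0^\infty B(s)\,\dd s\,.
\end{align*}
The first equality is the substitution $r=\ell-s-t_n$ along each path, the
countably many jump times being negligible. The second uses the Markov property
at times $r+t_n$ and $r$, with Lemma \ref{L2}(ii) and Theorem \ref{T1}(ii). The
third is Theorem \ref{T1}(i) applied $n$ times. The fourth is Lemma \ref{L2}(i)
with the Markov property at time $s$. The common value is finite, being at most a
constant times $\int f_1(x)V(x)\dd x$.

Replacing each $t_i$ by $t_i+\varepsilon$ and subtracting, we obtain
$\int_0^\varepsilon A(s)\dd s=\int_0^\varepsilon B(s)\dd s$ for all
$\varepsilon>0$. The events $\{\ell>0\}$ and $\{\tau>0\}$ have finite measure
$\nu([0,z])$, so $A$ and $B$ are right-continuous by dominated convergence. Hence
$A(0)=B(0)$. That is, $Y$ on $\{\ell>0\}$ and $Z$ on $\{\tau>0\}$ have the same
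finite-dimensional distributions, and thus the same law. Reversing both at their
lifetimes gives
\begin{equation}\label{step1}
E_\nu\big(F(R);\,\tau>0\big)
=E\up_m\big(F((\xi_t)_{0\leq t<\ell});\,\ell>0\big)\,.
\end{equation}

2. {\it The overshoot.} Write $\varrho(\dd x,\dd y)=m(\dd x)k(x,\dd y)$, where
$k(x,\dd y)=\one_{\{y>0\}}\Pi(x+\dd y)/\overline\Pi(x)$ if $x>0$ and
$\overline\Pi(x)>0$, and $k(x,\cdot)=\delta_0$ otherwise. Put
$\bar g(x)=\int k(x,\dd y)g(x,y)$. We claim that
\begin{equation}\label{step2}
E_\nu\big(g(z-\xi_{\tau-},\xi_\tau-z)F(R);\,\tau>0\big)
=E_\nu\big(\bar g(z-\xi_{\tau-})F(R);\,\tau>0\big)\,.
\end{equation}
On $\{\Delta_\tau=0\}$ both integrands equal $g(0,0)F(R)$. To deal with
$\{\Delta_\tau\neq0\}$, we apply the compensation formula to the jumps that occur
during $(0,\tau]$ and land in $[z,\infty)$. By Lemma \ref{L2}(i), such a jump can
only occur at time $\tau$. The process $K_t=F((z-\xi_{(t-s)-})_{0\leq s<t})$ is
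predictable, so the contribution of $\{\Delta_\tau\neq0\}$ to the left-hand side
of \eqref{step2} is
$$E_\nu\Big(\int_0^\tau\dd t\,K_t\int_{[Z_t,\infty)}\Pi(\dd u)\,g(Z_t,u-Z_t)\Big)
=E_\nu\Big(\int_0^\tau\dd t\,K_t\,\overline\Pi(Z_t)\,\bar g(Z_t)\Big)\,.$$
Here we used that $Z$ has an absolutely continuous occupation measure, and so
spends no time at $0$ or at the atoms of $\Pi$. The last expression is unchanged
when $g(x,y)$ is replaced by $\bar g(x)$, which proves \eqref{step2}.

Since $z-\xi_{\tau-}$ is the initial value of $R$, it follows from \eqref{step1}
and \eqref{step2} that the contribution of $\{\tau>0\}$ to the left-hand side of
\eqref{rev} equals the contribution of $\{\ell>0\}$ to the right-hand side.

3. {\it The empty path.} Up to a null set, $\{\tau=0\}=\{\xi_0>z\}$. By the
definition of $\varrho$, the distribution of $(z-\xi_{0-},\xi_0-z)$ on this event
is
$$\one_{\{x,y>0\}}U_-(x-z)\,\dd x\,\Pi(x+\dd y)\,.$$
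By Lemma \ref{L2}(ii), and because $P\up_0(\ell=0)=0$, this measure equals
$P\up_x(\ell=0)\varrho(\dd x,\dd y)$. So the remaining contributions agree as
well, and \eqref{rev} is proved.

Taking $F=1$ gives (i). Further, \eqref{rev} shows that given
$(z-\xi_{\tau-},\xi_\tau-z)=(x,y)$, the path $R$ has the law described in (iii),
which does not depend on $y$. As $(\xi_t)_{0\leq t<\tau}$ is a function of $R$,
this gives (ii) and (iii). \QED

\section{Applications to the ladder height process}

We conclude by recovering Vigon's formula \cite{Vi}, and the part of Neveu's
theorem that identifies the probability of a continuous crossing. Let $\mu_+$ be
the L\'evy measure of $H_+$, and let $c(z)$ be the probability under $P$ that
$\xi$ is continuous at its first passage time above $z>0$.

\begin{corollary}
{\rm (i)} For every $y>0$,
$$\mu_+((y,\infty))=\int_{[0,\infty)}U_-(\dd v)\,\overline\Pi(v+y)\,.$$
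{\rm (ii)} If $a_+>0$, then $c$ is continuous, $c(0+)=1$, and
$a_+U_+(\dd z)=c(z)\dd z$.
\end{corollary}

\proof (i) The measure $a_+\delta_0(\dd y)+\mu_+((y,\infty))\dd y$ has Laplace
transform $\Phi(q)/q$, so it equals $\nu$. This gives the formula for almost every
$y$, and both sides are right-continuous.

(ii) Taking $F=1$ and $g=\one_{\{(0,0)\}}$ in \eqref{rev}, we get for every $z>0$
$$a_+c(z)+\int_0^z\gamma(y)\,c(z-y)\,\dd y=a_+\,.$$
Since $\gamma$ is locally integrable and $c$ is bounded, the integral is
continuous in $z$ and vanishes at $0+$. Finally, this equation shows that $c$ has
Laplace transform $a_+/\Phi(q)$, which is that of $a_+U_+$. \QED

\end{document}
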